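\documentclass{article}
\usepackage{amsmath,amssymb}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}_+}
\def\Re{\operatorname{Re}}
\def\dd{\,{\rm d}}
\def\one{\mathbf{1}}

\begin{document}

\title{Sharp Stability Bounds for Spectral Approximations of the Advection Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spectral schemes for hyperbolic equations have strongly non-normal matrices, so that their eigenvalues do not decide their stability. For the advection equation with a strongly imposed inflow condition, we determine, up to constant factors, the largest amplification of the $L^2$ norm after any given time. The result covers a Gegenbauer family of tau, Galerkin and collocation schemes. With polynomials of degree $N$, the largest amplification is of order $N$ for the Chebyshev-tau method, $\sqrt N$ for the Legendre-tau method and $\log N$ for the Chebyshev Galerkin and Gauss--Lobatto collocation methods. None of these four schemes is therefore stable in $L^2$. The growth is however confined to an initial layer, and they all converge at every positive time for all square-integrable data. Finally, collocation on the full Chebyshev--Gauss--Lobatto grid is shown to be stable, uniformly in $N$ and in time, in a weighted norm.
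\end{abstract}

\noindent{\bf Keywords:} Numerical Methods, Spectral Methods, Stability

\section{Introduction}

Many evolution codes in numerical relativity solve first-order hyperbolic systems by expanding the fields onto Chebyshev polynomials. The basic model for their stability is the advection equation
\begin{equation}\label{adv}
\partial_t u=\partial_x u\quad(-1<x<1),\qquad u(1,t)=0,
\end{equation}
whose solutions have a non-increasing norm $\|u\|=\|u\|_{L^2(-1,1)}$. The review by Grandcl\'ement and Novak~\cite{GN} studies this problem in its Section~4. It gives energy estimates for Legendre schemes and, for the Chebyshev-tau scheme, numerically computed eigenvalues. Our goal is to obtain the true size of the discrete evolution operator. The rest of this introduction describes the schemes, earlier work, an elementary example and the results. Section~\ref{s:freq} analyzes the schemes in the frequency domain. Matching upper and lower bounds in $L^2$ are derived in Section~\ref{s:growth}, and Section~\ref{s:weight} deals with stability in a weighted norm.

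\subsection{About the schemes}

Let $\PP_N$ be the space of complex polynomials of degree at most $N$, and $\PP_N^0$ the subspace of those vanishing at $x=1$. When the boundary condition is enforced exactly, the numerical solution lies in $\PP_N^0$ and leaves a residual proportional to a fixed polynomial $q$ of degree $N$:
\begin{equation}\label{scheme}
\partial_tu=\partial_xu+\tau(t)\,q=:L_Nu,\qquad \tau(t)=-\frac{\partial_xu(1,t)}{q(1)} .
\end{equation}
We denote by $u^0$ the initial datum and by $G_N(t)$ the $L^2$ operator norm of $e^{tL_N}$ on $\PP_N^0$. The scheme is {\em stable\/}, in the sense of Lax and Richtmyer, if $G_N(t)$ is bounded independently of $N$ on bounded time intervals.

Let us fix $-1/2<\lambda<3/2$ and normalize the Gegenbauer polynomials as $g_n=2^{\lambda-1}\Gamma(\lambda)C_n^\lambda$, for $n\ge1$. For $\lambda=0$, $1/2$ and $1$, this gives respectively $T_n/n$, $\sqrt{\pi/2}\,P_n$ and the Chebyshev polynomial of the second kind $U_n$. We consider all residuals of the form
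\begin{equation}\label{q}
q=g_N+a\,g_{N-1}+b\,g_{N-2},\qquad 0\le b\le a\le3,
\end{equation}
where $a$ and $b$ may depend on $N$. The three classical methods are included.
\begin{itemize}
\item {\bf Tau methods} have $a=b=0$, with $\lambda=0$ for Chebyshev and $\lambda=1/2$ for Legendre polynomials.
\item In the {\bf Chebyshev Galerkin method}, $q$ is orthogonal to $\PP_N^0$ for the weight $(1-x^2)^{-1/2}$, so that $q=U_N+U_{N-1}$.
\item In {\bf collocation methods} on the Gauss--Lobatto points of the weight $(1-x^2)^{\gamma-1/2}$, with $|\gamma|<1/2$, the residual vanishes at every node but $x=1$. It is thus proportional to $(1+x)C_{N-1}^\lambda$ with $\lambda=\gamma+1$. The three-term recurrence gives $a=2(N-1+\lambda)/N$ and $b=a-1$. The standard Chebyshev method has $\lambda=1$, $a=2$ and $b=1$.
\end{itemize}

Throughout, $f\lesssim g$ means $f\le Cg$, with $C$ depending only on $\lambda$, and $f\asymp g$ means $f\lesssim g\lesssim f$. The degree $N$ is larger than some $N_0(\lambda)$.

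\subsection{Stability results in the literature}

The classical estimates use norms adapted to each scheme. Gottlieb and Orszag~\cite{GO} treated Galerkin and tau methods in this way, and introduced algebraic stability, which tolerates a power of $N$. Gottlieb~\cite{G81} proved weighted stability of Chebyshev collocation, with variable coefficients, for sets of nodes that differ from the standard one. Extensions to Jacobi and Gauss--Radau nodes are due to Gottlieb and Tadmor~\cite{GT} and to Jackiewicz and Welfert~\cite{JW}. Gottlieb, Lustman and Tadmor~\cite{GLT} used the Laplace transform to bound solutions of systems by their boundary data, with constants depending on $N$. The Chebyshev norm itself is not suitable, because (\ref{adv}) is ill posed in it (see~\cite{ST}). Estimates in the unweighted norm are known for the Legendre Galerkin, Lobatto and penalty methods~\cite{CHQZ}, including their implementation on a Chebyshev grid~\cite{DG}.

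Much is also known about the eigenvalues of $L_N$, from the asymptotic analysis of Dubiner~\cite{Du} and from~\cite{SoT,CCW}. Burns et al.~\cite{BFLV} have recently characterized tau spectra for operators of any order. The link between the Legendre-tau method, Pad\'e approximants and Bessel polynomials is discussed in~\cite{PM,Sch}. Reddy and Trefethen~\cite{RT} showed that stability is governed by pseudospectra rather than by eigenvalues.

To our knowledge, these works give neither the order of $G_N(t)$ for the Chebyshev schemes, nor a uniform bound, in a fixed norm, for collocation on the full Gauss--Lobatto grid.

\subsection{A simple example}

Let us look at the Legendre-tau method, and write $u=\tilde u+cP_N$ with $\tilde u\in\PP_{N-1}$ and $c=-\tilde u(1)$. Then
$$
\partial_t\tilde u=B\tilde u:=\partial_x\tilde u-\tilde u(1)P_N',\qquad
\frac{\rm d}{{\rm d}t}\|\tilde u\|^2=-\left|\tilde u(1)-(-1)^N\tilde u(-1)\right|^2\le0 .
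$$
In Section~4.3.3 of~\cite{GN}, stability is inferred from such an estimate, on the grounds that $c$ is determined by $\tilde u$. However, the resulting bound on $c$ is not uniform in $N$.

Indeed, the inverse inequalities $\|f'\|\lesssim N^2\|f\|$ and $|f(1)|\lesssim N\|f\|$ give $\|B\|\lesssim N^2$. Expanding $f/(1-x)$ onto the Jacobi polynomials $P_k^{(2,0)}$, one finds that the maximum of $|f'(1)|^2$ over the unit sphere of $\PP_{N-1}^0$ is
$$
\frac1{32}\sum_{k=0}^{N-2}(2k+3)(k+1)^2(k+2)^2\asymp N^6 .
$$
With a maximizer as initial datum, $c(0)=0$, $|\dot c(0)|\asymp N^3$ and $|\ddot c(t)|\lesssim N^5$. At $t=\varepsilon N^{-2}$, with $\varepsilon$ a small constant, this gives $|c|\gtrsim N$ and $\|u\|\ge|c|\,\|P_N\|\gtrsim\sqrt N$. We shall see that this is the worst case, and that the amplification at a later time $t\le1$ is at most of order $t^{-1/4}$.

\subsection{Main results}

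For $r\ge1$, we define
$$
\Phi(r)=r^{1-\lambda}\quad(\lambda<1),\qquad \Phi(r)=1+\log r\quad(\lambda=1),\qquad \Phi(r)=1\quad(\lambda>1).
$$

\noindent{\bf Theorem 1.} {\em For every scheme (\ref{scheme})--(\ref{q}), all $N\ge N_0(\lambda)$ and all $0\le\delta\le1$,}
\begin{equation}\label{main}
\sup_{t\ge\delta}G_N(t)\asymp\Phi\big(\min(N,\delta^{-1/2})\big).
\end{equation}

Stability in $L^2$ thus holds if and only if $\lambda>1$. Among the Gauss--Lobatto methods above, the stable ones are those with $\gamma>0$, and the Chebyshev method lies exactly on the threshold. The usual cases are the following, the last column being for $0<\delta\le1$.
\begin{center}
\begin{tabular}{lccc}
\hline
Scheme & $\lambda$ & $\sup_{t\ge0}G_N(t)$ & $\sup_{N\ge N_0}\sup_{t\ge\delta}G_N(t)$\\
\hline
Chebyshev-tau & $0$ & $N$ & $\delta^{-1/2}$\\
Legendre-tau & $1/2$ & $\sqrt N$ & $\delta^{-1/4}$\\
Chebyshev Galerkin & $1$ & $\log N$ & $\log(e/\delta)$\\
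Chebyshev collocation & $1$ & $\log N$ & $\log(e/\delta)$\\
\hline
\end{tabular}
\end{center}

For Chebyshev collocation, a change of norm removes the logarithm. Let $\rho(x)=\sqrt{(1+x)/(1-x)}$ and $\|u\|_\rho^2=\int_{-1}^1|u|^2\rho\dd x$.

\medskip
\noindent{\bf Theorem 2.} {\em If $\lambda=1$, then $\|e^{tL_N}u^0\|_\rho\le C\|u^0\|_\rho$ for all $t\ge0$, $N\ge N_0$ and $u^0\in\PP_N^0$, with an absolute constant $C$.}
\medskip

For $b=0$, this follows from the classical energy method~\cite{GO,G81}. The new case is $b>0$, which contains the standard collocation method.

The proof of Theorem~1 regards $\tau q$ as a source term in a dissipative Legendre scheme. The norm of $u(t)$ is then controlled by a weighted Fourier norm of $\tau$, cut off at time $t$. The weight behaves as $|\omega|^{2\lambda-3}$ for $N\le|\omega|\le N^2$. The threshold $\lambda=1$ is the one at which this power leaves the Muckenhoupt class $A_2$, where such cut-offs are known to be bounded~\cite{HMW}.

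\section{The Schemes in the Frequency Domain}\label{s:freq}

In this section the amplitude $\tau$ is expressed in terms of Bessel functions. We then estimate the response of a reference scheme to the source $q$, first at the inflow and then at the outflow boundary. We write $\CC=\{\Re s\ge0\}$.

\subsection{Transform of a polynomial}

For a polynomial $f$ and $s\ne0$, the only polynomial solution of $sv-v'=f$ is $v_f=\sum_{k\ge0}f^{(k)}/s^{k+1}$. Its value at $x=1$ is denoted by
$$
\Lambda f(s)=\sum_{k\ge0}\frac{f^{(k)}(1)}{s^{k+1}}=\int_1^\infty e^{-s(y-1)}f(y)\dd y,
$$
where the integral requires $\Re s>0$. One has $v_{f'}=sv_f-f$.

Let $Q=\Lambda q$. The eigenvalue equation $su-u'=\tau q$ gives $u=\tau v_q$, and $0$ is not an eigenvalue because $\deg u'<\deg q$. The eigenvalues of $L_N$ are therefore the zeros of $Q$, as is classical (see~\cite{CCW,BFLV}). If $X(s)$ is the Laplace transform of $\tau$, that of $u$ is $v_{u^0}+Xv_q$. The boundary condition then yields
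\begin{equation}\label{X}
X(s)=-\frac{\Lambda u^0(s)}{Q(s)} .
\end{equation}

\subsection{Bessel functions}

For $\nu\ge1/2$, let $k_\nu(s)=\sqrt{2s/\pi}\,e^sK_\nu(s)$. This function has no zero in $\CC$, tends to $1$ at infinity, and behaves as a constant times $s^{1/2-\nu}$ at the origin. It satisfies $k_{\nu+1}=k_{\nu-1}+(2\nu/s)k_\nu$. For $\omega>0$,
$$
i^\nu K_\nu(i\omega)=-\frac\pi2(Y_\nu+iJ_\nu)(\omega)=:\frac\pi2M_\nu e^{i\theta_\nu},\qquad |k_\nu(i\omega)|^2=\frac{\pi\omega}2M_\nu^2 ,
$$
with $M_\nu>0$ and $\theta_\nu$ continuous in $\nu$. We take from Watson~\cite{Wa} (Sections~13.73 and 13.74) the formulas
\begin{align}
M_\nu^2&=\frac8{\pi^2}\int_0^\infty K_0(2\omega\sinh t)\cosh(2\nu t)\dd t,\label{nich}\\
J_\nu\partial_\nu Y_\nu-Y_\nu\partial_\nu J_\nu&=-\frac4\pi\int_0^\infty K_0(2\omega\sinh t)\,e^{-2\nu t}\dd t,\label{wat}
\end{align}
and the bounds $|k_\nu(i\omega)|\ge1$ for $\omega>0$ and $|k_\nu(i\omega)|^2\le(1-\nu^2/\omega^2)^{-1/2}$ for $\omega>\nu$. Four consequences will be used.

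\paragraph{Monotonicity.} By (\ref{nich}), $M_\nu$ is increasing and log-convex in $\nu$. The Wronskian $J_{\nu+1}Y_\nu-J_\nu Y_{\nu+1}=2/(\pi\omega)$ gives $\Re(k_{\nu+1}\bar k_\nu)=1$ on the imaginary axis. The maximum principle, applied to $1/k_\nu$ and $k_\nu/k_{\nu+1}$, then shows that
\begin{equation}\label{B1}
1\le|k_\nu|\le|k_{\nu+1}|,\qquad\Re(k_\nu/k_{\nu+1})\ge0\qquad\hbox{in }\CC .
\end{equation}

\paragraph{Ratios.} For $\nu\ge1$, the recurrence and the monotonicity give
\begin{equation}\label{ratio}
\max(1,2\nu/\omega-1)\le M_{\nu+1}/M_\nu\le2\nu/\omega+1 .
\end{equation}
By log-convexity, $\partial_\nu\log M_\nu=\log(1+N/\omega)+O(1)$ when $|\nu-N|\le9$. Hence
\begin{equation}\label{B2}
|k_\nu(s)/k_{\nu'}(s)|\asymp(1+N/|s|)^{\nu-\nu'}\qquad(|\nu-N|\le9,\ |\nu'-N|\le9)
\end{equation}
on the imaginary axis. This extends to $\CC$ by the maximum principle, since $(k_\nu/k_{\nu'})(1+N/s)^{\nu'-\nu}$ and its inverse are analytic and have finite limits at $0$ and $\infty$.

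\paragraph{Phases.} Since $\int_0^\infty K_0(2\omega t)\dd t=\pi/(4\omega)$, Equation~(\ref{wat}) gives
\begin{equation}\label{B3}
|\partial_\nu\theta_\nu|\le\frac1{\omega M_\nu^2}=\frac\pi{2|k_\nu(i\omega)|^2}.
\end{equation}

\paragraph{Derivatives.} For $\omega\ge2\nu$, with $p=(1-(\nu^2-1/4)/\omega^2)^{1/2}$,
\begin{equation}\label{B4}
|k_\nu(i\omega)|\asymp1,\qquad\frac{\rm d}{{\rm d}\omega}\log k_\nu(i\omega)=i(1-p)+O(\nu^2/\omega^3).
\end{equation}
This is the usual WKB estimate. The function $W=e^{-i\omega}k_\nu(i\omega)$ solves $W''+p^2W=0$. With $\xi=p'/(2p)$, the combination $Z=W'+(ip+\xi)W$ tends to zero at infinity and solves
$$
Z'=(ip+\xi)Z+(\xi'-\xi^2)W .
$$
The integrating factor has modulus $p^{-1/2}\asymp1$, and $\xi'-\xi^2=O(\nu^2/\omega^4)$. So $Z=O(\nu^2/\omega^3)$, and $\xi$ obeys the same bound, which proves (\ref{B4}).

\subsection{Gegenbauer polynomials}

The values at the inflow boundary are (see~\cite{Sz})
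\begin{equation}\label{ends}
g_n(1)\asymp n^{2\lambda-1},\qquad\frac{g_n^{(k)}(1)}{g_n(1)}=\prod_{j=0}^{k-1}\frac{(n+\lambda)^2-(j+\lambda)^2}{2(\lambda+1/2+j)} .
\end{equation}
In particular, all the derivatives are non-negative there. For $n\in\{N-2,N-1,N\}$, let us show that
\begin{equation}\label{split}
\Lambda g_n(s)=s^{\lambda-1}e^sK_{n+\lambda}(s)+\cos(\pi\lambda)E_n(s),
\end{equation}
where the remainder satisfies
\begin{equation}\label{Eb}
|E_n(s)|+N^2|E_n'(s)|\lesssim N^{2\lambda-3}\qquad(s\in\CC,\ |s|\le N^2).
\end{equation}

Assume first $0<\lambda<1/2$, and let $y=\cosh t>1$. The number $C_n^\lambda(y)$ is the coefficient of $z^n$ in $(1-ze^t)^{-\lambda}(1-ze^{-t})^{-\lambda}$. Wrapping the Cauchy integral around the cut $[e^{-t},\infty)$ and setting $z=e^\varphi$, one gets, with $\nu=n+\lambda$,
$$
C_n^\lambda(y)=\frac{\sin\pi\lambda}{2^\lambda\pi}\int_{-t}^t\frac{e^{-\nu\varphi}\dd\varphi}{(y-\cosh\varphi)^\lambda}
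+\frac{\sin2\pi\lambda}{2^\lambda\pi}\int_t^\infty\frac{e^{-\nu\varphi}\dd\varphi}{(\cosh\varphi-y)^\lambda}.
$$
We apply $\Lambda$ and integrate over $y$ first. The first integral gives $2\Gamma(1-\lambda)s^{\lambda-1}e^sK_\nu(s)$. In the second one, we integrate by parts in $y$. The reflection formula for $\Gamma$ then leads to (\ref{split}), with $h=\cosh\varphi-1$ and
$$
E_n(s)=\frac1{\Gamma(2-\lambda)}\int_0^\infty e^{-\nu\varphi}\Big[h^{1-\lambda}-s\int_0^he^{-sy}(h-y)^{1-\lambda}\dd y\Big]\dd\varphi .
$$
Both sides of (\ref{split}) are analytic for $-1/2<\Re\lambda<3/2$, so that the identity holds in the whole range. In $\CC$, the bracket is $O(h^{1-\lambda}(1+|s|h))$ and its $s$-derivative is $O(h^{2-\lambda}(1+|s|h))$. For each fixed $\kappa>-1/2$, one has $\int_0^\infty e^{-\nu\varphi}h^\kappa\dd\varphi=O(N^{-2\kappa-1})$. This proves (\ref{Eb}).

For Legendre polynomials the remainder is absent, and one recovers the Bessel polynomials, for all $n\ge0$:
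$$
s\Lambda P_n(s)=k_{n+1/2}(s)=:y_n(s).
$$
Equation~(\ref{ends}) also gives $|y_n(s)|\le\exp(n(n+1)/(2|s|))$.

\subsection{A dissipative reference scheme}

The polynomial
$$
d=\sum_{k=0}^N(k+\tfrac12)P_k=\tfrac12(P_{N+1}'+P_N')
$$
satisfies $(f,d)=f(1)$ for $f\in\PP_N$. Our reference is the Legendre scheme with an upwind penalty, $Af=f'-f(1)d$ on $\PP_N$, for which
$$
2\Re(Af,f)=-|f(1)|^2-|f(-1)|^2 .
$$
An eigenvector with an imaginary eigenvalue $s$ would vanish at $x=1$ and solve $f'=sf$, which is impossible. So $e^{tA}$ is a contraction which tends to zero, and
\begin{equation}\label{cons}
\|f\|^2=\int_0^\infty\Big(|e^{tA}f(1)|^2+|e^{tA}f(-1)|^2\Big)\dd t .
\end{equation}

The resolvent $w=(s-A)^{-1}f$ is $w=v_f-w(1)v_d$. Moreover
\begin{equation}\label{vd}
v_d=\frac s2(v_{P_{N+1}}+v_{P_N})-\frac12(P_{N+1}+P_N).
\end{equation}
It follows that $w(1)=\Lambda f/D$, where
$$
D=1+\Lambda d=\tfrac12(y_{N+1}+y_N).
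$$
By (\ref{B1}), $|D|\asymp|y_{N+1}|\ge1$ in $\CC$. By (\ref{cons}), $\Lambda f/D$ is the Laplace transform of a function of norm at most $\|f\|$ in $L^2(0,\infty)$. The Laplace transform has norm $\sqrt\pi$ on that space (Hilbert's inequality). Together with the Plancherel and Cauchy--Schwarz bounds, this gives
\begin{equation}\label{obs}
\int_{\mathbb R}\Big|\frac{\Lambda f}D(i\omega)\Big|^2\dd\omega+\int_0^\infty\Big|\frac{\Lambda f}D(z)\Big|^2\dd z\lesssim\|f\|^2,\qquad
\Big|\frac{\Lambda f}D(s)\Big|\le\frac{\|f\|}{\sqrt{2\Re s}} .
\end{equation}

Let $h_\pm(s)$ be the values of $(s-A)^{-1}q$ at $x=\pm1$, and define
$$
m(r)=(N+r)^{\lambda-3/2}\quad(0\le r\le N^2),\qquad m(r)=N^{2\lambda-1}/r\quad(r>N^2).
$$
The whole analysis rests on the two estimates
\begin{equation}\label{resp}
|h_+(s)|\asymp m(|s|)\quad(s\in\CC),\qquad|h_-(i\omega)|\lesssim m(|\omega|)\quad(\omega\in\mathbb R),
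\end{equation}
which are proved in the next two subsections.

\subsection{Response at the inflow boundary}\label{ss:in}

We have $h_+=Q/D$. Let $\nu=N-1+\lambda$ and $S=k_{\nu+1}+ak_\nu+bk_{\nu-1}$. By (\ref{B1}), $\Re(S/k_\nu)\ge a$, so that $|S|\ge a|k_\nu|$. Since $b\le a$,
$$
|k_{\nu+1}|\le|S|+2a|k_\nu|\le3|S| .
$$
Thus $|S|\asymp|k_{N+\lambda}|\ge1$. For $|s|\le N^2$, Equations~(\ref{split}) and (\ref{Eb}) give
$$
Q=\sqrt{\pi/2}\,s^{\lambda-3/2}S+O(N^{2\lambda-3}).
$$
As $\lambda<3/2$, the first term dominates for $|s|\le\varepsilon N^2$, if $\varepsilon=\varepsilon(\lambda)$ is small enough. In that region (\ref{B2}) yields
$$
|h_+|\asymp|s|^{\lambda-3/2}\,|k_{N+\lambda}/k_{N+3/2}|\asymp(N+|s|)^{\lambda-3/2}.
$$

For $|s|\ge\varepsilon N^2$, one has $|D|\asymp1$. We set $z=N^2/(2s)$ and $\alpha=\lambda-1/2\in(-1,1)$, and write $sQ(s)=q(1)F_N(z)$. By (\ref{ends}) and dominated convergence, the polynomials $F_N$ converge, locally uniformly in $z$ and uniformly in $a$ and $b$, to
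$$
F(z)=\sum_{k\ge0}\frac{z^k}{(\alpha+1)_k}=e^zH(z),\qquad H(z)=1-\alpha\int_0^1(1-e^{-zt})\,t^{\alpha-1}\dd t .
$$
The second form is Kummer's transformation. If $\alpha\le0$, then $\Re H\ge1$ in $\CC$. If $0<\alpha<1$, an integration by parts gives
$$
\frac{zH(z)}\alpha=1-e^{-z}+(1-\alpha)\int_0^1(1-e^{-zt})\,t^{\alpha-2}\dd t,
$$
whose real part is positive in $\CC\setminus\{0\}$. Since $H(0)=1$, $F$ has no zero in $\CC$ in either case. By compactness, $|F_N|\asymp1$ for $z\in\CC$, $|z|\le1/(2\varepsilon)$ and $N$ large. Hence $|Q|\asymp N^{2\lambda-1}/|s|$, which completes the first estimate in (\ref{resp}).

In particular, $Q$ has no zero in $\CC$ and $\tau$ decays exponentially. Using (\ref{B2}) once more, we also record that
\begin{equation}\label{Qsize}
|Q(s)|\asymp m(|s|)\,|D(s)|\asymp|s|^{\lambda-3/2}|k_{N+\lambda}(s)|\qquad(s\in\CC,\ |s|\le N^2).
\end{equation}

\subsection{Response at the outflow boundary}

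By conjugation and continuity, it is enough to take $s=i\omega$ with $\omega>0$. We have
$$
h_-=v_q(-1)-h_+v_d(-1).
$$
For $\omega\ge N^2$, parity and the positivity of the derivatives at $x=1$ give $|v_q(-1)|\le Q(\omega)\lesssim m(\omega)$ and $|v_d(-1)|\le\Lambda d(\omega)\lesssim1$. The estimate follows.

For $\omega\le N^2$, the two terms of $h_-$ can be exponentially large, and one must exhibit their cancellation. By parity, $v_{g_n}(-1)=(-1)^{n+1}\overline{\Lambda g_n(i\omega)}$. The Bessel term of (\ref{split}) is
$$
\frac\pi2\,e^{i\omega}\omega^{\lambda-1}\,i^{-n-1}M_{n+\lambda}\,e^{i\theta_{n+\lambda}} .
$$
Passing from $x=1$ to $x=-1$ therefore multiplies it by $e^{-2i\omega-2i\theta_{n+\lambda}}$. The same rule applies to the Legendre terms of (\ref{vd}), and the last term of (\ref{vd}) vanishes at $x=-1$. Let
$$
\zeta=e^{-2i\omega-2i\theta_N},\qquad\Delta=\max_{|\nu-N|\le3}|\theta_\nu-\theta_N| .
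$$
With (\ref{Eb}), (\ref{Qsize}) and $N^{2\lambda-3}\lesssim m(\omega)$, we obtain
$$
|v_q(-1)-\zeta Q|\lesssim m(\omega)\,(\Delta|D|+1),\qquad|v_d(-1)-\zeta D|\lesssim\Delta|D| .
$$
Since $Q=h_+D$, the terms in $\zeta$ cancel in $h_-$, and $|h_-|\lesssim m(\omega)(\Delta|D|+1)$. Finally, (\ref{B3}), (\ref{B2}) and (\ref{B1}) give
$$
\Delta|D|\lesssim\frac{|k_{N+3/2}|}{|k_{N-3}|^2}\asymp\frac1{|k_{N-15/2}|}\le1 .
$$
This proves the second estimate in (\ref{resp}).

\section{Growth in the Energy Norm}\label{s:growth}

This section is devoted to Theorem~1. We first show that the high frequencies of $\tau$ are short-lived, which gives the upper bound and the convergence of the schemes. The lower bound is then obtained from the Plancherel theorem.

\subsection{Frequency content of the residual}

We extend $\tau$ by zero to negative times. Its Fourier transform is $\hat\tau(\omega)=X(i\omega)$. Let
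$$
\mu(\omega)=\big(N+\min(|\omega|,N^2)\big)^{\lambda-3/2},
$$
so that $m(|\omega|)\lesssim\mu(\omega)$. We claim that
\begin{align}
\|\mu\hat\tau\|_{L^2(\mathbb R)}&\lesssim\|u^0\|,\label{tau0}\\
\|m(|\omega|)\,\hat\tau'\|_{L^2(\Omega\le|\omega|\le2\Omega)}&\lesssim N^2\Omega^{-2}\|u^0\|\qquad(\Omega\ge4N).\label{tau1}
\end{align}

By (\ref{X}) and (\ref{resp}), $m|X|\asymp|\Lambda u^0/D|$. So (\ref{obs}) proves (\ref{tau0}) on $|\omega|\le N^2$. For higher frequencies, we apply (\ref{obs}) to $\partial_xu^0$. Its norm is $O(N^2\|u^0\|)$, and its transform is $s\Lambda u^0$ because $u^0(1)=0$. Since $\mu\asymp|\omega|m/N^2$ in this range, (\ref{tau0}) follows.

To prove (\ref{tau1}), we take $\omega\ge4N$, negative frequencies being symmetric. For $f=\sum_{k\le N}f_kP_k$, let
$$
V_f(\omega)=i\omega\Lambda f(i\omega)=\sum_kf_k\,y_k(i\omega).
$$
Here $|D|\asymp1$ by (\ref{B4}), so that $\|V_f/\omega\|_{L^2(\omega\ge4N)}\lesssim\|f\|$. Let $p_k=(1-k(k+1)/\omega^2)^{1/2}$ and $f^{[j]}=\sum_{k\ge j}f_kP_k$. Equation~(\ref{B4}) and a summation by parts give
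$$
V_f'=i\sum_{j=1}^N(p_{j-1}-p_j)\,V_{f^{[j]}}+O(N^3\omega^{-3}\|f\|),
$$
where we have used $\sum_k(k+1)^2|f_k|\lesssim N^3\|f\|$. Now $0\le p_{j-1}-p_j\lesssim j/\omega^2$ and $\|f^{[j]}\|\le\|f\|$. Therefore
\begin{equation}\label{Vf}
\|V_f'/\omega\|_{L^2(\Omega,2\Omega)}\lesssim\big(N^2\Omega^{-2}+N^3\Omega^{-7/2}\big)\|f\|\lesssim N^2\Omega^{-2}\|f\| .
\end{equation}

For the residual polynomial, we have
$$
|V_q|\asymp\omega\,m(\omega),\qquad|V_q'|\lesssim N^2\omega^{-2}|V_q| .
$$
When $\omega\le N^2$, the second bound follows by differentiating (\ref{split}) and using (\ref{B4}), (\ref{Eb}) and $1/\omega\le N^2/\omega^2$. When $\omega\ge N^2$, it follows from $V_q=q(1)F_N(z)$, since $F_N'$ is bounded for $|z|\le1/2$. As $\hat\tau=-V_{u^0}/V_q$, we get
$$
m|\hat\tau'|\lesssim\frac{|V_{u^0}'|}\omega+\frac{N^2}{\omega^2}\frac{|V_{u^0}|}\omega ,
$$
and (\ref{Vf}) gives (\ref{tau1}).

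\subsection{Upper bound}

Because $u(1,t)=0$, the scheme can be written as $\partial_tu=Au+\tau q$. Let us fix $t>0$, and let $w$ solve $\partial_{t'}w=Aw+\tau\one_{(-\infty,t)}q$ with $w(0)=0$. Then $u(t)=e^{tA}u^0+w(t)$. After the time $t$, $w$ evolves freely, so that (\ref{cons}) gives
$$
\|w(t)\|^2\le\int_0^\infty\big(|w(1,t')|^2+|w(-1,t')|^2\big)\dd t' .
$$
The Fourier transforms of these two traces are $h_\pm$ times that of $\tau\one_{(-\infty,t)}$. With the notation $[f]=\|\mu\hat f\|_{L^2(\mathbb R)}$, the estimates (\ref{resp}) thus imply
\begin{equation}\label{duh}
\|u(t)\|\lesssim\|u^0\|+[\tau\one_{(-\infty,t)}] .
\end{equation}

\paragraph{Dyadic decomposition.} Let $J=\lfloor\log_2N\rfloor$, $\Omega_j=2^{j+2}N$ and $\mu_j=\Omega_j^{\lambda-3/2}$. We split the frequency axis into
$$
I_0=\{|\omega|<\Omega_1\},\qquad I_i=\{\Omega_i\le|\omega|<\Omega_{i+1}\}\ \ (0<i<J),\qquad I_J=\{|\omega|\ge\Omega_J\}.
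$$
Let $\chi_0,\dots,\chi_J$ be a smooth non-negative partition of unity with $|\chi_j'|\lesssim1/\Omega_j$. It is chosen so that, on the support of $\chi_j$, $|\omega|\ge\Omega_j/2$ if $j>0$ and $|\omega|\le2\Omega_j$ if $j<J$. One has $\mu\asymp\mu_j$ on $I_j$ and on the support of $\chi_j$. We define $\tau_j$ by $\hat\tau_j=\chi_j\hat\tau$. Then
\begin{equation}\label{blocks}
\sum_{j=0}^J\mu_j^2\|\hat\tau_j\|_{L^2}^2\lesssim\|u^0\|^2,\qquad\mu_j\|\hat\tau_j'\|_{L^2}\lesssim4^{-j}\|u^0\|\quad(1\le j\le J).
\end{equation}
The first bound is (\ref{tau0}). For $j<J$, the second one follows from (\ref{tau1}) and $1/\Omega_j\le4^{-j}$. For $j=J$, one sums (\ref{tau1}) over the dyadic shells $\Omega\gtrsim N^2$, on which $N^2\Omega^{-2}/m(\Omega)\asymp1/(\Omega\mu_J)$.

\paragraph{Effect of a cut-off.} Suppose that $\hat f\in L^2$ is supported in the support of $\chi_j$. Let $\tilde f$ be the product of $f$ by $\one_{(-\infty,t')}$ or $\one_{(t',\infty)}$, for any $t'$. Then
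\begin{equation}\label{cut}
\mu_i\big\|\hat{\tilde f}\big\|_{L^2(I_i)}\lesssim T_{ij}\,\mu_j\|\hat f\|_{L^2},\qquad T_{ij}=2^{-|i-j|/2}\,\mu_i/\mu_j .
\end{equation}
For $|i-j|\le2$, this is the Plancherel theorem. Otherwise the two frequency sets are separated, and the cut-off acts through a kernel of modulus
$$
\frac1{2\pi|\omega-\omega'|}\lesssim\frac1{\max(|\omega|,|\omega'|)} .
$$
Its Hilbert--Schmidt norm on these sets is $O(2^{-|i-j|/2})$, which proves (\ref{cut}).

Explicitly, $T_{ij}=2^{(j-i)(1-\lambda)}$ for $i\le j$, and $T_{ij}=2^{-(i-j)(2-\lambda)}$ for $i\ge j$. By summing over diagonals, the matrix formed by the columns $j\le\ell$ has an $\ell^2$ operator norm bounded by
\begin{equation}\label{Tn}
\sum_{k=0}^\ell2^{k(1-\lambda)}+\sum_{k\ge1}2^{-k(2-\lambda)}\lesssim\Phi(2^\ell).
\end{equation}

\paragraph{Summation.} Let $r=\min(N,t^{-1/2})$ if $t\le1$, and $r=1$ otherwise. With $\ell=\lfloor\log_2r\rfloor$, we write
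$$
\tau\one_{(-\infty,t)}=\sum_{j\le\ell}\tau_j\one_{(-\infty,t)}+\sum_{j>\ell}\tau_j-\sum_{j>\ell}\tau_j\one_{(t,\infty)} .
$$
By (\ref{blocks})--(\ref{Tn}), the norm $[\,\cdot\,]$ of the first sum is $O(\Phi(r)\|u^0\|)$. That of the second is $O(\|u^0\|)$, by (\ref{tau0}).

The third sum is present only if $\ell<J$, and then $1/t\lesssim4^\ell$. The function $f_j(t')=t'\tau_j(t')$ has Fourier transform $i\hat\tau_j'$, and
$$
\tau_j\one_{(t,\infty)}=\frac1t\,f_j\one_{(t,\infty)}-\int_t^\infty f_j\one_{(t'',\infty)}\frac{{\rm d}t''}{t''^2}.
$$
The $j$-th column of $T$ has norm $O(\Phi(2^j))$. So (\ref{blocks}) and (\ref{cut}) give
$$
\sum_{j>\ell}[\tau_j\one_{(t,\infty)}]\lesssim\frac1t\sum_{j>\ell}4^{-j}\Phi(2^j)\,\|u^0\|\lesssim\Phi(r)\|u^0\|,
$$
the series being convergent because $1-\lambda<2$. With (\ref{duh}), we have proved
\begin{equation}\label{upper}
G_N(t)\lesssim\Phi\big(\min(N,t^{-1/2})\big)\quad(t\le1),\qquad G_N(t)\lesssim1\quad(t\ge1).
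\end{equation}
This is the upper bound in (\ref{main}).

\subsection{Convergence}\label{ss:conv}

Let $u_{\rm ex}$ be the solution of (\ref{adv}) for an arbitrary datum in $L^2$. We start the scheme from the orthogonal projection of that datum onto $\PP_N^0$. Then {\em the numerical solution converges to $u_{\rm ex}$ in $L^2$, uniformly for $t\ge\delta$, for every $\delta>0$}. If $\lambda>1$, one can take $\delta=0$.

By (\ref{upper}) and density, it suffices to treat data in ${\cal C}_c^\infty(-1,1)$. Then $u_{\rm ex}$ is smooth, and vanishes near $x=1$ and for $t\ge2$. Let $w(t)\in\PP_N^0$ be its truncated Legendre series, minus the value of that series at $x=1$. The difference $w-u_{\rm ex}$ and its first derivatives decay uniformly, faster than any power of $N$. The same is true of
$$
\partial_tw-L_Nw=\partial_tw-\partial_xw+\partial_xw(1,t)\,q/q(1),
$$
because $\|q\|^2\lesssim\int_0^\infty m^2$, by (\ref{cons}) and (\ref{resp}), so that $\|q\|/q(1)$ grows at most polynomially. Duhamel's formula and (\ref{upper}) give the convergence.

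A datum supported in $(0,1)$ keeps its norm until $t=1$. Consequently,
\begin{equation}\label{one}
G_N(1)\ge1/2\qquad\hbox{for $N$ large.}
\end{equation}

\subsection{Lower bound}

Let $r=\min(N,\delta^{-1/2})$. If $\lambda>1$, or if $r$ is below a fixed constant, the lower bound follows from (\ref{one}). Since $\delta\le r^{-2}$, it remains to prove that
\begin{equation}\label{goal}
\sup_{t\ge r^{-2}}G_N(t)\gtrsim\Phi(r)\qquad\hbox{for $\lambda\le1$ and $r\le N$ large.}
\end{equation}

\paragraph{Size of the inflow trace.} Let $s=\sigma+i\omega$ with $\sigma>0$, and let ${\cal N}(s)$ be the norm of the linear form $f\mapsto\Lambda f(s)/D(s)$ on $\PP_N^0$. By (\ref{obs}), ${\cal N}(s)^2\le1/(2\sigma)$. We show that there is a constant $c_0>0$ such that
\begin{equation}\label{Nlow}
{\cal N}(s)^2\gtrsim1/\sigma\qquad\hbox{if }\ |s|\ge4N,\quad|s|^2\le N^2\sigma,\quad\sigma\le c_0N^2 .
\end{equation}

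The recurrence $y_{k+1}=y_{k-1}+(2k+1)y_k/s$, with $y_{-1}=y_0=1$, gives the Christoffel--Darboux identity
$$
\Pi:=\Re(y_{N+1}\bar y_N)=1+\frac\sigma{|s|^2}\sum_{k=0}^N(2k+1)|y_k|^2 .
$$
Using the orthonormal basis $\sqrt{k+1/2}\,P_k$, the squared norm of our form on the whole of $\PP_N$ is thus $(\Pi-1)/(2\sigma|D|^2)$. Since $|y_k|\ge1$ and $|s|^2\le N^2\sigma$, one has $\Pi\ge2$. Hence
$$
\frac{\Pi-1}{|D|^2}\asymp\Re\frac{y_N}{y_{N+1}} .
$$
The right-hand side is a bounded non-negative harmonic function. On the imaginary axis it equals $|y_{N+1}|^{-2}$, which is bounded below for $|\omega|\ge4N$. Seen from a point with $|s|\ge4N$, this part of the axis has harmonic measure at least $1/2$. So the squared norm on $\PP_N$ is $\gtrsim1/\sigma$.

Finally, $\PP_N^0$ is the orthogonal complement of $d$. Restricting the form to it decreases the squared norm by $|1-1/D|^2/\|d\|^2=O(N^{-2})$. This proves (\ref{Nlow}) if $c_0$ is small.

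\paragraph{A bounded observable.} For $f\in\PP_N^0$, let $X_f=-\Lambda f/Q$. Given $2\le R\le N$, we set
$$
\phi(f)=\frac1{\sqrt{\log R}}\int_N^{RN}X_f(z)\,z^{\lambda-2}\dd z,\qquad\beta=\frac1{\sqrt{\log R}}\int_N^{RN}z^{\lambda-2}\dd z .
$$
By (\ref{resp}), $|X_f(z)|z^{\lambda-2}\asymp z^{-1/2}|\Lambda f(z)/D(z)|$ on this interval. The Cauchy--Schwarz inequality and (\ref{obs}) then give
\begin{equation}\label{phi}
\frac1{\sqrt{\log R}}\int_N^{RN}|X_f(z)|\,z^{\lambda-2}\dd z\lesssim\|f\| .
\end{equation}
In particular, the linear form $\psi(t)=\phi\circ e^{tL_N}$ has norm $O(G_N(t))$.

The function $X_{u(t)}(z)$ is the Laplace transform of $\tau(t+\cdot)$. Its own Laplace transform in $t$ is $(X_{u^0}(z)-X_{u^0}(s))/(s-z)$. So the transform $\Psi(s)$ of $\psi$ is
$$
\Psi(s)f=\frac1{\sqrt{\log R}}\int_N^{RN}\frac{X_f(z)-X_f(s)}{s-z}\,z^{\lambda-2}\dd z .
$$
If $|s|\ge4RN$, then $|s/(s-z)-1|\le1/3$ in the integral. We bound the term $X_f(z)$ by (\ref{phi}), and note that $f\mapsto X_f(s)$ has norm ${\cal N}(s)/|h_+(s)|$. This gives constants $c,C>0$ such that
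\begin{equation}\label{Psi}
c\,\frac{\beta\,{\cal N}(s)}{m(|s|)}-C\le|s|\,\|\Psi(s)\|\le C\,\frac{\beta\,{\cal N}(s)}{m(|s|)}+C .
\end{equation}

\paragraph{Choice of parameters.} We first fix a large constant $K$, then a small constant $\eta$, and finally take $r$ large. The parameters $R$, $\sigma$ and a frequency interval $I$ are chosen as follows.
\begin{itemize}
\item For $\lambda<1$: $R=2$, $\sigma=\eta r^2$ and $I=[N\sqrt\sigma/4,\,N\sqrt\sigma/2]$. Then $\beta\asymp N^{\lambda-1}$.
\item For $\lambda=1$: $R=r^{1/8}$, $\sigma=r$ and $I=[Nr^{1/4},\,Nr^{1/2}/2]$. Then $\beta\asymp\sqrt{\log r}$.
\end{itemize}
In both cases, every $\omega\in I$ satisfies $\omega\ge4RN$ and $\omega\ge(K+1)\sigma$, and (\ref{Nlow}) applies at $s=\sigma+i\omega$. Moreover,
$$
{\cal B}(\omega):=\beta\,\omega^{3/2-\lambda}\sigma^{-1/2}
$$
tends to infinity with $r$, uniformly on $I$. From (\ref{Psi}), with constants independent of $K$ and $\eta$,
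$$
\omega\|\Psi(s)\|\ge c\,{\cal B}-C,\qquad\omega\|\Psi(s+K\sigma)\|\le C\,{\cal B}/\sqrt K+C .
$$
We fix $K$ so that $C/\sqrt K\le c/2$. For large $r$, this gives $\|\Psi(s)-\Psi(s+K\sigma)\|\gtrsim{\cal B}/\omega$ on $I$.

The Plancherel theorem, for functions with values in the dual of $\PP_N^0$, now yields
\begin{equation}\label{planch}
\int_0^\infty e^{-2\sigma t}\big(1-e^{-K\sigma t}\big)^2G_N(t)^2\dd t\gtrsim\frac{\beta^2}\sigma\int_I\omega^{1-2\lambda}\dd\omega\asymp\frac{\Phi(\sqrt\sigma)^2}\sigma ,
\end{equation}
with constants independent of $\eta$. By (\ref{upper}), the times $t<r^{-2}$ contribute to the left-hand side at most a constant times
$$
\sigma^2\int_0^{r^{-2}}t^2\,\Phi(t^{-1/2})^2\dd t\lesssim\Big(\frac\sigma{r^2}\Big)^3\frac{\Phi(r)^2}\sigma .
$$
Relative to the right-hand side of (\ref{planch}), this is $O(\eta^{2+\lambda})$ if $\lambda<1$, and $O(r^{-3})$ if $\lambda=1$. It can therefore be absorbed. The remaining times contribute at most $(2\sigma)^{-1}\sup_{t\ge r^{-2}}G_N(t)^2$. Since $\Phi(\sqrt\sigma)\asymp\Phi(r)$ once $\eta$ is fixed, (\ref{goal}) follows, and Theorem~1 is proved.

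\subsection{Going further}

Three consequences of Theorem~1 are immediate.
\begin{itemize}
\item {\bf The restriction $\delta>0$} in Section~\ref{ss:conv} cannot be removed when $\lambda\le1$. By the Banach--Steinhaus theorem, some datum in $L^2$ gives numerical solutions that are unbounded on $0\le t\le1$ as $N\to\infty$.
\item {\bf Source terms} suffer no loss, because the bound (\ref{upper}) is integrable at $t=0$. A source $f(t)\in\PP_N^0$ changes the solution by $O((1+t)\sup\|f\|)$, uniformly in $N$.
\item {\bf In $n$ dimensions}, the tensor-product scheme for $\partial_tu=\sum_i\partial_{x_i}u$ on a cube has an evolution operator of norm $G_N(t)^n$. In three dimensions, the largest amplification is thus of order $N^3$ for the Chebyshev-tau method and $(\log N)^3$ for Chebyshev collocation.
\end{itemize}

\section{Stability of Chebyshev Schemes in a Weighted Norm}\label{s:weight}

We now prove Theorem~2, so that $q=U_N+aU_{N-1}+bU_{N-2}$. The energy method leaves one term of the wrong sign, which involves only the last coefficient of the solution. That term is controlled by a comparison with Gottlieb's scheme~\cite{G81}, which corresponds to $a=b=0$.

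\subsection{Energy identity}

Let us write $u=\sum_{k\le N}c_kU_k=(1-x)v$, with $v=\sum_{k<N}v_kU_k$. Since $\sqrt{1-x^2}\le2\rho$, one has $|c_k|\lesssim\|u\|_\rho$. The relation $2xU_k=U_{k+1}+U_{k-1}$ gives
$$
v_{N-1}=-2c_N,\qquad v_{N-2}=-4c_N-2c_{N-1}.
$$
The last two coefficients of the scheme read
$$
\dot c_N=\tau,\qquad\dot c_{N-1}=2Nc_N+a\tau .
$$
By orthogonality,
$$
\int_{-1}^1q\bar u\rho\dd x=\int_{-1}^1q\bar v\sqrt{1-x^2}\dd x=-\pi\big[(a+2b)\bar c_N+b\,\bar c_{N-1}\big].
$$
We multiply (\ref{scheme}) by $2\rho\bar u$, integrate and take the real part. As $\rho'|u|^2=|v|^2/\rho$, we get
\begin{equation}\label{energy}
\frac{{\rm d}{\cal E}}{{\rm d}t}=-\int_{-1}^1\frac{|v|^2}\rho\dd x+4\pi bN|c_N|^2,
\end{equation}
where
$$
{\cal E}=\|u\|_\rho^2+\pi(a+2b-ab)|c_N|^2+2\pi b\Re(c_N\bar c_{N-1}).
$$

\subsection{Control of the last coefficient}

Let us first take $a=b=0$. Then (\ref{energy}) gives $\int_0^\infty\int_{-1}^1|v|^2/\rho\le\|u^0\|_\rho^2$. The orthogonal polynomials for the weight $1/\rho$ are $U_k+U_{k-1}$. They have squared norm $\pi$ and value $2k+1$ at $x=1$, so that $|v(1)|^2\lesssim N^3\int|v|^2/\rho$. As $\tau=v(1)/(N+1)$, it follows that
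\begin{equation}\label{tauw}
\int_0^\infty|\tau|^2\dd t\lesssim N\|u^0\|_\rho^2 .
\end{equation}
For general $a$ and $b$, with the same datum, (\ref{X}) shows that $X$ is multiplied by $\Lambda U_N/Q$. This factor is bounded on the imaginary axis, by (\ref{resp}) applied to both schemes. So (\ref{tauw}) holds in general.

The Laplace transform of $c_N$ is
$$
\frac{c_N(0)+X(s)}s=-\frac{\Lambda f(s)}{sQ(s)},\qquad f=u^0-c_N(0)\,q\in\PP_{N-1}.
$$
By the first form and (\ref{tauw}), the frequencies $|\omega|\ge N/8$ contribute $O(\|u^0\|_\rho^2/N)$ to $\int_0^\infty|c_N|^2\dd t$.

For $0<\omega\le N/8$, we use the second form. The coefficients of $f$ on the $U_k$ are $O(\|u^0\|_\rho)$. The substitution $y=\cosh\varphi$ gives, for every $k\ge1$,
$$
\Lambda U_{k-1}(s)=e^sK_k(s)-\int_0^\infty e^{-k\varphi-s(\cosh\varphi-1)}\dd\varphi ,
$$
and the last integral has modulus at most $1/k$. The moduli $|K_k(i\omega)|$ increase with $k$. By (\ref{ratio}), they do so by a factor of at least $3$ at each step once $k\ge N/4$. In particular $|K_N(i\omega)|\gtrsim N$, and summing over $k\le N$ gives
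$$
|\Lambda f(i\omega)|\lesssim|K_N(i\omega)|\,\|u^0\|_\rho .
$$
On the other hand, (\ref{Qsize}) and (\ref{ratio}) give $|Q|\asymp|K_{N+1}|\asymp(N/\omega)|K_N|$. The transform of $c_N$ is therefore $O(\|u^0\|_\rho/N)$ in this range, and negative frequencies are treated alike. Altogether,
\begin{equation}\label{cN}
N\int_0^\infty|c_N|^2\dd t\lesssim\|u^0\|_\rho^2 .
\end{equation}

Equations~(\ref{energy}) and (\ref{cN}) show that ${\cal E}(t)\lesssim\|u^0\|_\rho^2$. By (\ref{tauw}) and (\ref{cN}), we also have
$$
|c_N(t)|^2\le2\int_0^\infty|c_N\tau|\dd t'\lesssim\|u^0\|_\rho^2 .
$$
The definition of $\cal E$ then gives $\|u(t)\|_\rho^2\lesssim\|u^0\|_\rho^2+\|u^0\|_\rho\|u(t)\|_\rho$, which proves Theorem~2.

\section{Conclusions}

\subsection{Strengths and weaknesses}

For large $N$, every scheme considered here has its eigenvalues in the left half-plane. Yet the largest amplification of the $L^2$ norm ranges from a constant to a power of $N$, and Theorem~1 gives its exact order. The instability, when present, is an initial layer, and it does not prevent convergence at positive times, even for rough data. Among Chebyshev methods, collocation and Galerkin schemes behave much better than the tau scheme, and they are stable in the norm $\|\cdot\|_\rho$.

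The results concern the semi-discrete scalar problem with constant speed. They measure the polynomial solution itself, and we make no claim about quadrature norms of its grid values. The constants and the threshold $N_0(\lambda)$ have not been computed.

\subsection{Future developments}

The reduction (\ref{duh}) uses only the two responses $h_\pm$, so it may also apply to other residual polynomials, such as the non-symmetric Jacobi ones. Sharp bounds of the type (\ref{main}) for variable speeds, or for systems coupled through reflecting boundaries, would require further arguments.

\end{document}
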